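\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\cyc}{\circlearrowleft}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The Medina--Revoy theorem in characteristic 2]{The Medina--Revoy theorem for Lie superalgebras in characteristic 2}
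\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A NIS-Lie superalgebra is a Lie superalgebra equipped with a homogeneous non-degenerate invariant symmetric bilinear form. In characteristic 2, Benayadi and Bouarroudj constructed double extensions by a single derivation and recognized them under assumptions on the center. We give an inductive description of all finite-dimensional NIS-Lie superalgebras over any field of characteristic 2, for either parity of the form.

Besides orthogonal sums and double extensions by simple or one-dimensional superalgebras, the description has two ingredients absent in characteristic 0. The building blocks include certain central extensions of simple Lie superalgebras, which we classify in terms of graded-simple Lie algebras. For even forms, one must also be allowed to change the squaring by a central term. We show that neither ingredient can be omitted.
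\end{abstract}

\maketitle

\section{Introduction}

\subsection{NIS-algebras and double extensions}
As in \cite{BeB}, NIS stands for a non-degenerate invariant symmetric bilinear form. Medina and Revoy \cite{MR} proved that, in characteristic 0, an irreducible NIS-Lie algebra which is neither simple nor one-dimensional is a \emph{double extension} $\fb^*\oplus\fa\oplus\fb$ of a smaller NIS-Lie algebra $\fa$ by a simple or one-dimensional Lie algebra $\fb$; see also \cite{FS}. Thus all NIS-Lie algebras are built from the simple and the one-dimensional ones by orthogonal sums and double extensions.

\subsection{Superization}
For Lie superalgebras, $\fb$ cannot always be chosen to be a subalgebra. Bajo, Benayadi and Bordemann \cite{BBB} dealt with this by introducing \emph{generalized} double extensions, which also include the $T^*$-extensions of \cite{Bor}; for a related construction, see \cite{KO}. They obtained the analog of the Medina--Revoy theorem for even forms, and Garc\'ia-Delgado \cite{GD} extended it to odd forms. Both papers work over an algebraically closed field of characteristic 0.

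\subsection{What is known in characteristic 2}
Here the structure of a Lie superalgebra includes a \emph{squaring} $s\colon\fg_\od\to\fg_\ev$, and ideals must be closed under it. Benayadi and Bouarroudj \cite{BeB} constructed the double extensions with $\dim\fb=1$, called \emph{$D$-extensions}. There are four types, according to the parities of $\fb$ and of the form. They proved a converse for each type, assuming the existence of a suitable central element, and applied the results to 2-step nilpotent superalgebras. Later papers treat restricted structures \cite{BBH}, Hamiltonian superalgebras \cite{BLS} and Manin triples \cite{BeB2}.

These results do not describe all NIS-Lie superalgebras; for instance, a $D$-extension always has a non-zero center. The obstacle, pointed out in \cite{BeB}, is that \textbf{the orthogonal complement of an ideal need not be an ideal}. In fact the literal analog of the theorems of \cite{MR,BBB,GD} is false: in \S\ref{ex55} we give an irreducible non-simple NIS-Lie superalgebra of superdimension $5|5$ which is not a double extension by any $\fb\neq0$.

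\subsection{The main result}
In \S\ref{SDE} we define double extensions by an arbitrary Lie superalgebra $\fb$ in characteristic 2; the four constructions of \cite{BeB} are the case $\dim\fb=1$. We need two more notions. Let $\fz(\fg)$ denote the center of $\fg$.

A NIS-Lie superalgebra $\fg$ is \emph{quasi-simple} if $\fz(\fg)\subset[\fg,\fg]$ and $\fg/\fz(\fg)$ is simple.

A \emph{twist} of $\fg$ has the same bracket and form as $\fg$, and the squaring $s+\phi$. Here $\phi\colon\fg_\od\to\fz(\fg)_\ev$ is any \emph{semilinear} map, i.e., an additive map with $\phi(\lambda x)=\lambda^2\phi(x)$.

For a $\mathbb Z/2$-graded Lie algebra $L$, let $T(L)$ be the span of the derivations $\ad_x^2$, where $x\in L_\od$, taken modulo inner derivations.

\begin{Main}
Over any field $\K$ of characteristic $2$, the following hold for finite-dimensional NIS-Lie superalgebras.
\begin{enumerate}
\item[(i)] Those with an odd form are exactly the ones obtained from $0$ and the quasi-simple ones by orthogonal sums and double extensions by simple or one-dimensional Lie superalgebras.
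\item[(ii)] Those with an even form are exactly the ones obtained from $0$, the one-dimensional and the quasi-simple ones by the same two operations and twists.
\item[(iii)] Up to isometries and twists, the quasi-simple ones correspond bijectively to the isomorphism classes of triples $(L,\beta,q)$, where $L$ is a graded-simple Lie algebra, $\beta$ is a NIS on $L$ which is alternating if $L_\od\ne0$, and $q\colon T(L)\to\K$ is a semilinear map which is zero if $\beta$ is odd. The center has dimension $\dim T(L)$. For odd forms, this is a classification up to isometry.
\end{enumerate}
\end{Main}

Part (iii) is proved in \S\ref{SQS}, and parts (i) and (ii) in \S\ref{SInd}. The graded-simple Lie algebras, which are not classified in characteristic 2, are the input of the theorem, just as simple Lie algebras are the input of the classification of simple Lie superalgebras in \cite{BLLS}.

\subsection{Sharpness}
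No quasi-simple superalgebra can be built from smaller ones (Proposition \ref{prim}). For both parities of the form, there are quasi-simple superalgebras with arbitrarily large center (\S\ref{exH}). Every simple $\fb$ is needed (\S\ref{exT}). Without twists, part (ii) would require so many building blocks that every $\fa$ with an even NIS and $\fa_\ev=[\fa_\od,\fa_\od]$ would be a quotient of one of them (Proposition \ref{wild}). Solvable superalgebras are discussed in \S\ref{SSol}.

\subsection{Notation}
The field $\K$ is any field of characteristic 2. All algebras are finite-dimensional, ``graded'' means $\mathbb Z/2$-graded, and all subspaces of superspaces are graded. A multilinear map is \emph{alternating} if it vanishes whenever two arguments coincide, regardless of their parities. We write $\cyc$ for the terms obtained by cyclic permutations.

\section{Lie superalgebras and invariant forms for $p=2$}

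\subsection{Definitions}\label{defs}
A map $Q$ between vector spaces is \emph{quadratic} if $Q(\lambda x)=\lambda^2Q(x)$ and its \emph{polar map} $Q(x+y)+Q(x)+Q(y)$ is bilinear. Semilinear maps are the quadratic maps with zero polar map. They can be prescribed arbitrarily on a basis.

A \emph{Lie superalgebra} is a graded Lie algebra $\fg=\fg_\ev\oplus\fg_\od$ together with a \emph{squaring}. This is a quadratic map $s\colon\fg_\od\to\fg_\ev$ whose polar map is the bracket, and such that
\[
\ad_{s(x)}=\ad_x^2\quad\text{for any }x\in\fg_\od .
\]
This definition is equivalent to the one in \cite{BeB}. The space $\mathfrak{der}(\fg)$ consists of the derivations $D$ of the bracket such that $D(s(x))=[D(x),x]$ for odd $x$. The space $[\fg,\fg]$ is spanned by brackets only.

A \emph{weak ideal} is a subspace $P$ with $[\fg,P]\subset P$. It is an \emph{ideal} if also $s(P_\od)\subset P$; the center is an example. We call $\fg$ \emph{simple} if $\dim\fg>1$ and its only ideals are $0$ and $\fg$. For a weak ideal $P$, set
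\[
\overline P:=P+\Span s(P_\od).
\]
Since $\ad_{s(x)}=\ad_x^2$, we have $[\overline P,\fg]\subset P$, so $\overline P$ is an ideal. For the same reason, an element commuting with $P$ commutes with $\overline P$, and a subspace stable under $\ad P$ is stable under $\ad\overline P$.

A \emph{symmetric} form $B$ on a superspace is required to satisfy $B(x,x)=0$ for odd $x$, in addition to $B(x,y)=B(y,x)$. It is \emph{invariant} if $B([x,y],z)=B(x,[y,z])$. A NIS is always assumed homogeneous. The map $x\mapsto B(x,x)$ is semilinear, and it is zero if $B$ is odd. An \emph{isometry} is an even linear bijection preserving the bracket, the squaring and the form. A NIS-Lie superalgebra is \emph{reducible} if it is an orthogonal direct sum of two non-zero ideals.

Let $P$ be a weak ideal of a NIS-Lie superalgebra $\fg$. By invariance and non-degeneracy,
\begin{equation}\label{perp}
P^\perp\text{ is a weak ideal},\qquad [P,P^\perp]=0,\qquad \fz(\fg)^\perp=[\fg,\fg].
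\end{equation}

\subsection{Twists}
The first lemma is the analog for squarings of Jacobson's theorem on $p$-maps \cite[Ch.~V, \S7]{J}.

\begin{Lemma}\label{Jac}
Let $\fg$ be a graded Lie algebra.
\begin{enumerate}
\item[(i)] If $\ad_{e_i}^2=\ad_{u_i}$ for a basis $(e_i)$ of $\fg_\od$ and some $u_i\in\fg_\ev$, then $\fg$ has a squaring.
\item[(ii)] If $s$ is a squaring, then the squarings on $\fg$ are exactly the maps $s+\phi$, where $\phi\colon\fg_\od\to\fz(\fg)_\ev$ is semilinear.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), take $s(\sum\lambda_ie_i)=\sum\lambda_i^2u_i+\sum_{i<j}\lambda_i\lambda_j[e_i,e_j]$. For (ii), observe that $s+\phi$ is quadratic with the same polar map as $s$ if and only if $\phi$ is semilinear, and that $\ad_{s(x)+\phi(x)}=\ad_x^2$ if and only if $\phi(x)$ is central.
\end{proof}

We denote by $\fg^\phi$ the twist of $\fg$ with squaring $s+\phi$. Note that $(\fg^\phi)^\phi=\fg$.

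\begin{Lemma}\label{split}
If a Lie superalgebra $\fg$ is the direct sum of weak ideals $N$ and $N'$, then both are ideals in some twist of $\fg$.
\end{Lemma}

\begin{proof}
For $x\in N_\od$, let $\phi(x)$ be the $N'$-component of $s(x)$. This map is semilinear because $[N,N]\subset N$. Since $[N,N']=0$, the operator $\ad_{\phi(x)}$ vanishes on $N$, and on $N'$ it equals $\ad_x^2=0$. So $\phi(x)$ is central. Define $\phi$ on $N'_\od$ symmetrically and extend it additively. Then $s+\phi$ maps $N_\od$ to $N$ and $N'_\od$ to $N'$.
\end{proof}

\subsection{Simple Lie superalgebras}
A graded Lie algebra $L$ is \emph{graded-simple} if it is not abelian and its only graded ideals are $0$ and $L$. We then identify $L$ with $\ad L$ and set
\[
\fs(L):=L+\Span\{\ad_x^2\mid x\in L_\od\}\subset\End(L).
\]
For a derivation $D$ of $L$ we have $[\ad_x^2,D]=\ad_{[x,D(x)]}$. Hence $\fs(L)$ is a Lie superalgebra, with the square of operators as its squaring, and $[\fs(L),\fs(L)]=L$. The space $T(L)=\fs(L)/L$ is purely even.

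The next lemma is a form of the description of simple Lie superalgebras in \cite{BLLS}; compare also \cite[\S2]{KLLS}. We include a proof valid over any $\K$.

\begin{Lemma}\label{simple}
The simple Lie superalgebras are exactly the $\fs(L)$ with $L$ graded-simple. They have zero center.
\end{Lemma}

\begin{proof}
If $I$ is a non-zero ideal of $\fs(L)$, then $0\neq[I,L]\subset I\cap L$. Hence $I\supset L$, and so $I\supset\overline L=\fs(L)$.

Conversely, let $\fb$ be simple. Then $L:=[\fb,\fb]\neq0$; otherwise any line in $\fb_\ev$ (or in $\fb_\od$, if $\fb_\ev=0$) would be an ideal. Therefore the ideal $\fz(\fb)$ is zero. A non-zero weak ideal $P$ satisfies $\overline P=\fb$, whence $L\subset P$. In particular $\overline L=\fb$. It follows that a graded ideal of $L$ is a weak ideal of $\fb$, so it is $0$ or $L$. It also follows that the centralizer of $L$ in $\fb$ is $\fz(\fb)=0$. Thus $L$ is graded-simple, and the action of $\fb$ on $L$ identifies $\fb$ with $\fs(L)$.
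\end{proof}

\subsection{The Jacobi identities in the presence of a form}
Let $\fg$ be a superspace with a homogeneous non-degenerate symmetric form $B$ and an even bilinear bracket such that $B([x,y],z)$ is alternating. Then the bracket is alternating and $B$ is invariant. Let $s\colon\fg_\od\to\fg_\ev$ be a quadratic map whose polar map is the bracket. Set
\begin{align*}
J(x,y,z,w)&:=B([x,y],[z,w])+B([y,z],[x,w])+B([z,x],[y,w]),\\
K(x;y,z)&:=B(s(x),[y,z])+B([x,y],[x,z])\qquad\text{for $x$ odd}.
\end{align*}

\begin{Lemma}\label{JK}
The bracket satisfies the Jacobi identity if and only if $J=0$. In this case $K$ is semilinear in $x$, and $s$ is a squaring if and only if $K=0$. Moreover, $J$ is symmetric in all its arguments, and $K$ is symmetric in $y,z$.
\end{Lemma}

\begin{proof}
The symmetries are evident. By invariance,
\begin{equation}\label{JKform}
\begin{aligned}
J(x,y,z,w)&=B([[x,y],z]+\cyc(x,y,z),\,w),\\
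K(x;y,z)&=B([s(x),y]+[x,[x,y]],\,z).
\end{aligned}
\end{equation}
Finally, $K(x+x';y,z)=K(x;y,z)+K(x';y,z)+J(x,x',y,z)$.
\end{proof}

\section{Double extensions by an arbitrary Lie superalgebra}\label{SDE}

\subsection{The construction}
Let $(\fa,B_\fa)$ be a NIS-Lie superalgebra whose form has parity $\varepsilon$; for $\fa=0$ either parity is allowed. Let $\fb$ be any Lie superalgebra. Denote by $\fb^\vee$ its dual space, graded so that the pairing with $\fb$ has parity $\varepsilon$. In this section $a,b,c\in\fa$, $u,v,w,z\in\fb$ and $f,g\in\fb^\vee$. Brackets and squares without a subscript are taken in $\fa$ or $\fb$.

Consider the following \emph{data}:
\begin{itemize}
\item an even linear map $\fb\to\End(\fa)$, $u\mapsto D_u$, with $B_\fa(D_ua,a)=0$ for all $u$ and $a$ (so that $B_\fa(D_ua,b)=B_\fa(a,D_ub)$);
\item an even alternating bilinear map $\theta\colon\fb\times\fb\to\fa$;
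\item an alternating trilinear form $\psi$ and a symmetric bilinear form $\gamma$ on $\fb$, both of parity $\varepsilon$;
\item quadratic maps $\alpha\colon\fa_\od\to\fb^\vee_\ev$, $\kappa\colon\fb_\od\to\fa_\ev$ and $\mu\colon\fb_\od\to\fb^\vee_\ev$ whose polar maps are $B_\fa(D_{(\cdot)}a,b)$, $\theta(u,v)$ and $\psi(u,v,\cdot)$, respectively.
\end{itemize}
On $\fg:=\fb^\vee\oplus\fa\oplus\fb$, define the form
\begin{equation}\label{form}
B(f+a+u,\,g+b+v):=f(v)+g(u)+B_\fa(a,b)+\gamma(u,v).
\end{equation}
Put $\widehat u:=u+\gamma(u,\cdot)\in\fb\oplus\fb^\vee$, so that $B(\widehat u,v)=0$ and $B(\widehat u,\widehat v)=\gamma(u,v)$. The bracket is symmetric and is given by
\begin{equation}\label{br}
\begin{aligned}
{}[u,v]_\fg&:=\widehat{[u,v]}+\theta(u,v)+\psi(u,v,\cdot), &\quad [u,f]_\fg&:=f\circ\ad_u,\\
[u,a]_\fg&:=D_ua+B_\fa(\theta(u,\cdot),a), & [a,f]_\fg&:=0,\\
[a,b]_\fg&:=[a,b]+B_\fa(D_{(\cdot)}a,b), & [f,g]_\fg&:=0.
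\end{aligned}
\end{equation}
For odd $f,a,u$, set
\begin{equation}\label{sq}
s_\fg(f+a+u):=s(a)+\alpha(a)+\widehat{s(u)}+\kappa(u)+\mu(u)+[u,a+f]_\fg .
\end{equation}
We abbreviate $B([u,v]_\fg,[w,z]_\fg)$ to $\Omega(u,v;w,z)$. Explicitly,
\[
\Omega(u,v;w,z)=\gamma([u,v],[w,z])+B_\fa(\theta(u,v),\theta(w,z))+\psi(u,v,[w,z])+\psi(w,z,[u,v]).
\]

\begin{Theorem}\label{DE}
Formulas \eqref{form}--\eqref{sq} define a NIS-Lie superalgebra if and only if, for all $u,v,w,z\in\fb$,
\begin{gather}
D_u\in\mathfrak{der}(\fa),\label{c1}\\
[D_u,D_v]=D_{[u,v]}+\ad_{\theta(u,v)},\label{c2}\\
\bigl(D_u\theta(v,w)+\theta(u,[v,w])\bigr)+\cyc(u,v,w)=0,\label{c3}\\
\Omega(u,v;w,z)+\cyc(u,v,w)=0,\label{c4}
\end{gather}
and, for all $u\in\fb_\od$, $a\in\fa_\od$ and $v,w\in\fb$,
\begin{gather}
D_u^2=D_{s(u)}+\ad_{\kappa(u)},\label{c5}\\
D_v\kappa(u)+\theta(v,s(u))=D_u\theta(u,v)+\theta(u,[u,v]),\label{c6}\\
\gamma(s(u),[v,w])+B_\fa(\kappa(u),\theta(v,w))+\mu(u)([v,w])+\psi(v,w,s(u))=\Omega(u,v;u,w),\label{c7}\\
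\alpha(a)([v,w])+B_\fa(s(a),\theta(v,w))=B_\fa(D_va,D_wa).\label{c8}
\end{gather}
\end{Theorem}

In this case we say that $(\fg,B)$ is a \emph{double extension of $\fa$ by $\fb$}.

\begin{proof}
The form $B$ is non-degenerate, symmetric and of parity $\varepsilon$. The bracket is even, and it is the polar map of $s_\fg$. By \eqref{br}, the trilinear form $B([\cdot,\cdot]_\fg,\cdot)$ takes the values
\[
f([u,v]),\quad B_\fa([a,b],c),\quad B_\fa(D_ua,b),\quad B_\fa(\theta(u,v),a),\quad\psi(u,v,w)
\]
on all permutations of $(u,v,f)$, $(a,b,c)$, $(u,a,b)$, $(u,v,a)$, $(u,v,w)$, respectively, and vanishes on triples of the other types. So it is alternating. By Lemma \ref{JK}, it remains to examine $J$ and $K$ on arguments taken from the three summands.

The projection $\fg\to\fb$ respects brackets and squares, and $B(\cdot,f)$ factors through it. By \eqref{JKform}, $J$ vanishes if one of its arguments lies in $\fb^\vee$, and $K$ vanishes if one of its last two arguments does. Also $K(f;\cdot,\cdot)=0$, because $s_\fg(f)=0$ and $[f,\fg]_\fg$ lies in the isotropic space $\fb^\vee$. If all arguments lie in $\fa$, then $J$ and $K$ agree with those of $\fa$, and vanish.

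The remaining values of $J$ are
\begin{align*}
J(u,a,b,c)&=B_\fa\bigl([D_ua,b]+[a,D_ub]+D_u[a,b],\,c\bigr),\\
J(u,v,a,b)&=B_\fa\bigl((D_{[u,v]}+\ad_{\theta(u,v)}+[D_u,D_v])a,\,b\bigr),\\
J(u,v,w,a)&=B_\fa\bigl(D_u\theta(v,w)+\theta(u,[v,w]),\,a\bigr)+\cyc(u,v,w),\\
J(u,v,w,z)&=\Omega(u,v;w,z)+\cyc(u,v,w).
\end{align*}
They vanish if and only if each $D_u$ is a derivation of the bracket and \eqref{c2}--\eqref{c4} hold. Next,
\begin{align*}
K(a;v,b)&=B_\fa\bigl(D_vs(a)+[D_va,a],\,b\bigr),\\
K(u;a,b)&=B_\fa\bigl((D_{s(u)}+\ad_{\kappa(u)}+D_u^2)a,\,b\bigr),\\
K(u;v,a)&=B_\fa\bigl(\theta(v,s(u))+D_v\kappa(u)+\theta(u,[u,v])+D_u\theta(u,v),\,a\bigr).
\end{align*}
These give the rest of \eqref{c1}, and \eqref{c5}, \eqref{c6}. Finally, $K(u;v,w)$ is the sum of the two sides of \eqref{c7}, and $K(a;v,w)$ is the sum of the two sides of \eqref{c8}.
\end{proof}

\begin{Remark}
For $\gamma=0$, the bracket and conditions \eqref{c2}--\eqref{c4} are those of \cite{BBB,GD} with the signs removed. The maps $\alpha,\kappa,\mu$ and conditions \eqref{c5}--\eqref{c8} come from the squaring. The form $\gamma$, which need not be invariant, is there because $\fb^\vee\oplus\fa$ may have no isotropic complement in characteristic 2.

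Let $\fb=\K u$. Then $\theta=\psi=0$, and the conditions say that $D:=D_u$ is a derivation and, if $u$ is odd, that $D^2=\ad_{a_0}$ and $Da_0=0$ for $a_0:=\kappa(u)$. Indeed, \eqref{c8} reads $B_\fa(Da,Da)=0$ for odd $a$; this is clear if $D$ is even, and follows from \eqref{c5} if $D$ is odd. We thus recover the four types of $D$-extensions of \cite{BeB}, whose scalar parameters are $\gamma(u,u)$ and $m=\mu(u)(u)$.
\end{Remark}

\subsection{The converse}

\begin{Proposition}\label{conv}
A NIS-Lie superalgebra $(\fg,B)$ is isometric to a double extension by $\fb$ if and only if it has an ideal $M$ such that
\[
\fg/M\simeq\fb,\qquad M^\perp\subset M,\qquad s_\fg((M^\perp)_\od)=0 .
\]
One can then take $\fa=M/M^\perp$.
\end{Proposition}

\begin{proof}
In a double extension, take $M=\fb^\vee\oplus\fa$; then $M^\perp=\fb^\vee$.

Conversely, $I:=M^\perp$ is an ideal and is the kernel of $B|_M$. So $\fa:=M/I$ is a NIS-Lie superalgebra. Choose a subspace $A$ with $M=I\oplus A$. It is non-degenerate, so $\fg=A\oplus A^\perp$. Choose $U$ with $A^\perp=I\oplus U$. Identify $A$ with $\fa$, $U$ with $\fb$, and $I$ with $\fb^\vee$ by means of $B$. Then $B$ is given by \eqref{form} with $\gamma:=B|_U$. An element $y\in\fg$ with components $w\in U$ and $c\in A$ is equal to
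\begin{equation}\label{comp}
\widehat w+c+B(y,\cdot)|_U .
\end{equation}
Let $D_ua$, $\theta(u,v)$ and $\kappa(u)$ be the $A$-components of $[u,a]_\fg$, $[u,v]_\fg$ and $s_\fg(u)$. Set
\[
\psi(u,v,w):=B([u,v]_\fg,w),\quad\alpha(a):=B(s_\fg(a),\cdot)|_U,\quad\mu(u):=B(s_\fg(u),\cdot)|_U .
\]
Invariance gives $B_\fa(D_ua,a)=0$ and
\[
B([a,b]_\fg,u)=B_\fa(D_ua,b),\quad B([u,a]_\fg,v)=B_\fa(\theta(u,v),a),\quad B([u,f]_\fg,v)=f([u,v]).
\]
Moreover, $[I,M]_\fg=0$ by \eqref{perp}, and $s_\fg(I_\od)=0$. Hence these maps are data, and \eqref{comp} shows that the operations of $\fg$ are given by \eqref{br} and \eqref{sq}.
\end{proof}

\subsection{Isometries}
Let $\fg$ and $\tilde\fg$ be double extensions of $\fa$ by $\fb$. Following \cite{BeB}, call an isometry $\tilde\fg\to\fg$ \emph{adapted} if it preserves $\fb^\vee\oplus\fa$. It induces an isometry of $\fa$ and an automorphism of $\fb$. After transporting the data of $\tilde\fg$ along these two maps, we may assume that both are the identity.

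\begin{Proposition}
An adapted isometry $\tilde\fg\to\fg$ inducing the identity on $\fa$ and $\fb$ exists if and only if there are even linear maps $t\colon\fb\to\fa$ and $\nu\colon\fb\to\fb^\vee$ such that
\begin{align*}
\tilde\gamma(u,v)&=\gamma(u,v)+B_\fa(t_u,t_v)+\nu_u(v)+\nu_v(u),\\
\tilde D_u&=D_u+\ad_{t_u},\\
\tilde\theta(u,v)&=\theta(u,v)+D_ut_v+D_vt_u+[t_u,t_v]+t_{[u,v]},\\
\tilde\psi(u,v,w)&=\psi(u,v,w)+B_\fa([t_u,t_v],t_w)\\
&\qquad+\bigl(B_\fa(\theta(u,v)+D_ut_v,t_w)+\nu_w([u,v])+\cyc(u,v,w)\bigr),\\
\tilde\alpha(a)(w)&=\alpha(a)(w)+B_\fa(s(a),t_w),\\
\tilde\kappa(u)&=k_u+t_{s(u)},\qquad\text{where }k_u:=\kappa(u)+s(t_u)+D_ut_u,\\
\tilde\mu(u)(w)&=\mu(u)(w)+\alpha(t_u)(w)+B_\fa(\theta(u,w),t_u)+B_\fa(k_u,t_w)+\nu_u([u,w])+\nu_w(s(u)).
\end{align*}
\end{Proposition}

\begin{proof}
Such an isometry $\pi$ satisfies $\pi(u)=u+t_u+\nu_u$ for some $t,\nu$. It preserves the forms if and only if $\pi(f)=f$, $\pi(a)=a+B_\fa(t_{(\cdot)},a)$, and the first equation holds. A map preserving the forms preserves the operations if and only if it preserves $B([\cdot,\cdot]_\fg,\cdot)$ and $B(s_\fg(\cdot),\cdot)$. Evaluating the former on the images of $(u,a,b)$, $(u,v,a)$, $(u,v,w)$ gives the next three equations. Evaluating the latter on the images of $(a,w)$, $(u,a)$, $(u,w)$ gives the last three. On arguments of all other types, both expressions are preserved automatically.
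\end{proof}

\section{Quasi-simple NIS-Lie superalgebras}\label{SQS}

\subsection{First properties}
Any twist of a quasi-simple superalgebra is quasi-simple, since twisting changes neither the bracket nor the quotient by the center.

\begin{Proposition}\label{prim}
Let $\fg$ be quasi-simple. Then every proper ideal of $\fg$ is central, and $0$ and $\fg$ are the only ideals whose orthogonal complement is an ideal. In particular, no twist of $\fg$ is reducible or is a double extension by a non-zero Lie superalgebra.
\end{Proposition}

\begin{proof}
If an ideal $I$ is not central, then $\fg=I+\fz(\fg)$. So $\fz(\fg)\subset[\fg,\fg]\subset I$, and $I=\fg$. If $I$ is central, then $I^\perp$ contains $[\fg,\fg]$, which is not central. If $I^\perp$ is an ideal, it must therefore be $\fg$, and $I=0$.
\end{proof}

Call a triple $(L,\beta,q)$ \emph{admissible} if it is as in part (iii) of the Main Theorem. We attach such a triple to any quasi-simple $(\fg,B)$.

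Let $Z:=\fz(\fg)$. By Lemma \ref{simple} and \eqref{perp}, we have $\fg/Z=\fs(L)$, where
\[
L=[\fg,\fg]/Z=Z^\perp/Z
\]
is graded-simple. The form $B$ induces a NIS $\beta$ on $L$. Since $\fg/Z^\perp=T(L)$, it also identifies $Z$ with $T(L)^\vee$.

If $L_\od=0$, then $T(L)=0$ and $\fg=L$, and we put $q=0$. Otherwise the graded ideal $L_\od+[L_\od,L_\od]$ is all of $L$. For odd $x,y\in\fg$, the identity $K(x;y,y)=0$ reads $B([x,y],[x,y])=0$. Hence $\beta$ is alternating. So the semilinear map $x\mapsto B(x,x)$ vanishes on $Z^\perp$, and descends to a map $q\colon T(L)\to\K$, which is zero if $B$ is odd. Thus $(L,\beta,q)$ is admissible. It does not change under twists.

\subsection{Existence and isometries}
If $T(L)\neq0$, the simple superalgebra $\fs(L)$ has no NIS, as observed in \cite{KLLS}. The next theorem shows that, for an admissible $\beta$, a central extension of $\fs(L)$ always has one.

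\begin{Theorem}\label{QS}
Every admissible triple comes from a quasi-simple NIS-Lie superalgebra. If two quasi-simple NIS-Lie superalgebras have isomorphic triples, then one is isometric to a twist of the other; if their forms are odd, they are isometric.
\end{Theorem}

There is nothing to prove if $L_\od=0$. So let $\beta$ be alternating, and put $\fb:=\fs(L)$. In the rest of this section, brackets and squares without a subscript are taken in $\fb$. We have
\begin{equation}\label{binv}
\beta([u,x],x)=0\quad\text{and}\quad\beta([u,x],y)=\beta(x,[u,y])\qquad\text{for }u\in\fb,\ x,y\in L .
\end{equation}
Indeed, the first identity holds for $u\in L$ by invariance, and for $u=s(z)$ because $\beta([z,[z,x]],x)=\beta([z,x],[z,x])=0$. The second identity is its polarization.

\begin{Lemma}\label{omega}
There is a unique trilinear form $\omega$ on $\fb$ such that, for all $u,v\in\fb$,
\begin{equation}\label{om}
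\begin{aligned}
\omega(x,u,v)&=\beta(x,[u,v])&&\text{for }x\in L,\\
\omega(s(x),u,v)&=\beta([x,u],[x,v])&&\text{for }x\in L_\od .
\end{aligned}
\end{equation}
It is alternating and has the parity of $\beta$.
\end{Lemma}

\begin{proof}
The right-hand sides make sense because $[\fb,\fb]=L$. Uniqueness and the parity are clear, since $L$ and $s(L_\od)$ span $\fb$. We must show that \eqref{om} respects all linear relations between these spanning elements.

Let $F$ be the (possibly infinite-dimensional) vector space with a basis consisting of symbols $p_x$ for $x\in L$ and $r_x$ for $x\in L_\od$. Let $X\mapsto\bar X$ be the linear surjection $F\to\fb$ with $\bar p_x=x$ and $\bar r_x=s(x)$. Define a trilinear form on $F$ by
\[
\omega_F(p_x,Y,W):=\beta(x,[\bar Y,\bar W]),\qquad\omega_F(r_x,Y,W):=\beta([x,\bar Y],[x,\bar W]).
\]
It is alternating in the last two arguments. We claim that it is symmetric in the first two. Write $v=\bar W$. For the pairs $(p_x,p_y)$ and $(r_x,p_y)$, the claim is that
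\[
\beta(x,[y,v])=\beta(y,[x,v])\quad\text{and}\quad\beta([x,y],[x,v])=\beta(y,[s(x),v]),
\]
and both equalities follow from \eqref{binv}. For the pair $(r_x,r_y)$, put $c:=[x,y]$. Then $[x,s(y)]=[y,c]$ and $[y,s(x)]=[x,c]$, so by \eqref{binv}
\begin{align*}
\omega_F(r_x,r_y,W)+\omega_F(r_y,r_x,W)&=\beta([y,c],[x,v])+\beta([x,c],[y,v])\\
&=\beta\bigl(c,\,[y,[x,v]]+[x,[y,v]]\bigr)=\beta(c,[c,v])=0 .
\end{align*}
Thus $\omega_F$ is symmetric in all three arguments, and hence alternating. It depends on its last argument only through the image in $\fb$, so the same is true for each argument. Therefore it descends to $\fb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QS}]
\emph{Existence.} Write $\fb=L\oplus T$, where $T\simeq T(L)$ is an even subspace. Choose a symmetric form $\gamma$ on $T$, diagonal in some basis, with $\gamma(t,t)=q(t)$; it is zero if $\beta$ is odd. On
\[
\fg:=T^\vee\oplus L\oplus T=T^\vee\oplus\fb,
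\]
define $B$ as in \eqref{form}, with $(L,\beta)$ and $T$ in place of $(\fa,B_\fa)$ and $\fb$. Declare $T^\vee$ central, and set
\[
[u,v]_\fg:=[u,v]+\omega(u,v,\cdot)|_T\in L\oplus T^\vee\qquad\text{for }u,v\in\fb .
\]
This bracket is even, its values are orthogonal to $T^\vee$, and for $u,v,w,z\in\fb$ we have
\begin{equation}\label{two}
B([u,v]_\fg,w)=\omega(u,v,w),\qquad B([u,v]_\fg,[w,z]_\fg)=\beta([u,v],[w,z]).
\end{equation}
In particular, $B([\cdot,\cdot]_\fg,\cdot)$ is alternating. By Lemma \ref{JK}, the Jacobi identity amounts to
\[
\beta([u,v],[w,z])+\cyc(u,v,w)=0\qquad\text{for }u,v,w,z\in\fb .
\]
For $z\in L$, this follows from \eqref{binv} and the Jacobi identity in $\fb$. For $z=s(x)$, write $u':=[x,u]\in L$, and similarly for $v,w$. Then
\[
\beta([u,v],[w,s(x)])=\beta([x,[u,v]],w')=\beta([v,u'],w')+\beta([u,v'],w').
\]
By \eqref{binv}, the expression $\beta([u,v'],w')$ is symmetric in $v,w$. So the six terms of the cyclic sum cancel in pairs, and $\fg$ is a graded Lie algebra.

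For $x\in L_\od$, equations \eqref{om} and \eqref{two} give $B(s(x),[u,v]_\fg)=B([x,u]_\fg,[x,v]_\fg)$. This means that $\ad_x^2=\ad_{s(x)}$ in $\fg$. As $T^\vee$ is central, Lemma \ref{Jac}(i) provides a squaring on $\fg$. The Lie algebra $\fg/T^\vee=\fb$ has zero center. Hence $\fz(\fg)=T^\vee$, and the squaring induced on $\fb$ is the original one. The center is isotropic, so it lies in $[\fg,\fg]$ by \eqref{perp}. Thus $\fg$ is quasi-simple, with triple $(L,\beta,q)$.

\emph{Uniqueness.} Let $(\fg,B)$ and $(\tilde\fg,\tilde B)$ have the same triple. Identify their quotients by the centers with $\fb$, and both centers with the annihilator of $L$ in $\fb^\vee$. Choose even linear sections $\sigma\colon\fb\to\fg$ and $\tilde\sigma\colon\fb\to\tilde\fg$. The form
\[
\delta(u,v):=B(\sigma u,\sigma v)+\tilde B(\tilde\sigma u,\tilde\sigma v)
\]
vanishes on $L\times L$, and it is alternating because $q$ is the same for both algebras. Take a homogeneous basis $(e_i)$ of $\fb$ which begins with a basis of $L$. Define $\lambda\colon\fb\to\fb^\vee$ by $\lambda(e_i)(e_j):=\delta(e_i,e_j)$ for $i<j$, and $\lambda(e_i)(e_j):=0$ otherwise. Then $\lambda$ is even, its values annihilate $L$, and $\delta(u,v)=\lambda(u)(v)+\lambda(v)(u)$. Therefore
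\[
\pi(\sigma u+f):=\tilde\sigma u+\lambda(u)+f\qquad\text{for }u\in\fb,\ f\in\fz(\fg),
\]
is an even bijection $\fg\to\tilde\fg$ which preserves the forms and induces the identity on $\fb$.

The trilinear form $B([\cdot,\cdot]_\fg,\cdot)$ descends to $\fb$, where it satisfies \eqref{om} because $K=0$ in $\fg$. So it is the pull-back of $\omega$, and the same holds for $\tilde\fg$. Hence $\pi$ preserves brackets. By Lemma \ref{Jac}(ii), it is an isometry onto a twist of $\tilde\fg$. If the forms are odd, the center $T(L)^\vee$ is purely odd, and there are no non-trivial twists.
\end{proof}

This proves part (iii) of the Main Theorem.

\section{The inductive description}\label{SInd}

\subsection{The reduction step}
Since complements of ideals need not be ideals, we start from a maximal ideal and allow its complement to be only a weak ideal.

\begin{Theorem}\label{step}
Let $(\fg,B)$ be a NIS-Lie superalgebra with $\dim\fg>1$. Exactly one of the following holds:
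\begin{enumerate}
\item[(a)] $\fg$ is quasi-simple;
\item[(b)] some twist $\fg^\phi$ is reducible, or is a double extension by a simple or one-dimensional Lie superalgebra.
\end{enumerate}
In \textup{(b)} one can take $\phi=0$ if $B$ is odd, or if $\fz(\fg)_\ev=0$, or if $\fz(\fg)_\ev\cap s(\fg_\od)^\perp\neq0$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prim}, (a) and (b) exclude each other. Let $M$ be a maximal proper ideal of $\fg$, so that $\fb:=\fg/M$ is simple or one-dimensional. Put $I:=M^\perp\neq0$. By \eqref{perp}, $I$ is a weak ideal and $[I,M]=0$.

\emph{Case 1: $I\subset M$.} Then $[I,I]=0$, so $s$ is semilinear on $I_\od$. For $x\in I_\od$ we have
\[
[s(x),\fg]=[x,[x,\fg]]\subset[I,I]=0,
\]
and $s(x)\in M$ because $M$ is an ideal. Extend $s|_{I_\od}$ to a semilinear map $\phi\colon\fg_\od\to\fz(\fg)_\ev\cap M$. In $\fg^\phi$, the subspace $M$ is still an ideal with quotient $\fb$, and the squaring vanishes on $I_\od$. By Proposition \ref{conv}, $\fg^\phi$ is a double extension by $\fb$.

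\emph{Case 2: $I\not\subset M$.} The ideal $\overline I$ is not contained in $M$, so $\overline I+M=\fg$. Choose a subspace $T\subset\overline I$ with $\fg=(I+M)\oplus T$, and set $N:=I\oplus T$. Then
\[
N+M=\fg,\qquad N\cap M=I\cap M .
\]
Moreover, $N$ is a weak ideal, since $[N,\fg]\subset[\overline I,\fg]\subset I$. As $N^\perp\subset I^\perp=M$, we get
\[
N\cap N^\perp=N\cap M\cap N^\perp\subset I\cap N^\perp=(M+N)^\perp=0 .
\]
So $\fg=N\oplus N^\perp$ is an orthogonal sum of weak ideals. If $N\neq\fg$, then a twist of $\fg$ is reducible by Lemma \ref{split}.

Suppose that $N=\fg$. Then $M=N\cap M\subset I$, and $\overline I=\fg$. Since $M$ commutes with $I$, it commutes with $\overline I$; that is, $M$ is central. If $\dim\fb=1$, then $\dim I=1$ and $M=I\cap M=0$, contrary to $\dim\fg>1$. So $\fb$ is simple. It has zero center, whence $M=\fz(\fg)$. Finally, $\fz(\fg)\subset I=\fz(\fg)^\perp=[\fg,\fg]$. Thus $\fg$ is quasi-simple.

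It remains to prove the last assertion. If $\fz(\fg)_\ev=0$, then $\phi=0$ necessarily. Otherwise, under either of the other two hypotheses, there is a non-zero $x\in\fz(\fg)_\ev$ orthogonal to $s(\fg_\od)$; for odd $B$, any non-zero even central element will do. Both $\K x$ and $x^\perp$ are then ideals. If $B(x,x)\neq0$, then $\fg=\K x\oplus x^\perp$ is reducible. If $B(x,x)=0$, then Proposition \ref{conv} applies to the ideal $x^\perp$ of codimension 1. (This last case is the one treated in \cite{BeB}.)
\end{proof}

\subsection{Proof of parts (i) and (ii) of the Main Theorem}
Orthogonal sums, double extensions and twists produce NIS-Lie superalgebras and preserve the parity of the form.

Conversely, let $\fg$ have dimension greater than 1 and not be quasi-simple. By Theorem \ref{step}, a twist $\fg^\phi$ is an orthogonal sum of NIS-Lie superalgebras of smaller dimension, or a double extension of one by a simple or one-dimensional Lie superalgebra. Since $\fg=(\fg^\phi)^\phi$, induction on $\dim\fg$ gives (ii). If $B$ is odd, we can take $\phi=0$ at every step, and dimension 1 does not occur. This gives (i).\qed

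\section{Examples}

\subsection{A quasi-simple superalgebra of superdimension $5|5$}\label{ex55}
Let $S$ be the simple Lie algebra with basis $e_1,e_2,e_3$ and brackets $[e_i,e_j]=e_k$; here and below $\{i,j,k\}=\{1,2,3\}$. The form for which this basis is orthonormal is a NIS.

Let $L:=S\otimes\K[\tau]/(\tau^2-1)$ with $\tau$ odd, and put $f_i:=e_i\tau$. A graded ideal of $L$ has the form $I_0\oplus I_1\tau$, where $I_0,I_1$ are ideals of $S$ with $[S,I_0]\subset I_1$ and $[S,I_1]\subset I_0$. So $L$ is graded-simple. It has the odd NIS $\beta$ for which $(e_i)$ and $(f_i)$ are dual bases; cf.\ the forms on queerifications in \cite{KLLS}.

The space $\ad S$ consists of the symmetric matrices with zero diagonal, whereas the $\ad_{e_i}^2$ span the traceless diagonal matrices. Hence $\dim T(L)=2$. The superalgebra of Theorem \ref{QS} is spanned by even elements $e_i,h_i$ and odd elements $f_i,c_i$, subject to $\sum h_i=\sum c_i=0$. On these elements, the non-zero values of the operations and of the form are
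\begin{gather*}
[e_i,e_j]=[f_i,f_j]=e_k,\qquad[e_i,f_j]=f_k,\qquad[e_i,f_i]=c_i,\\
[h_i,e_j]=e_j,\qquad[h_i,f_j]=f_j,\qquad s(f_i)=h_i,\qquad B(e_i,f_i)=B(h_i,c_j)=1 .
\end{gather*}
Its center has superdimension $0|2$. By Proposition \ref{prim}, it is irreducible and is not a double extension by any $\fb\neq0$.

\subsection{Quasi-simple superalgebras with large center}\label{exH}
We use the non-alternating Hamiltonian Lie algebras of Lebedev \cite{Le}, with the form given by the Berezin integral as in \cite{BLS}. Let $n\geq4$. On $\K[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$, set
\[
\{f,g\}:=\sum_i\partial_if\,\partial_ig,
\]
and let $\int f$ be the coefficient of $\xi_1\cdots\xi_n$ in $f$. The bracket satisfies the Jacobi identity, and both $\{f,f\}$ and $f^2$ are constants. Integration by parts gives $\int\{f,g\}h=\int f\{g,h\}$. Hence $L:=\{f\mid\int f=0\}/\K$ is a Lie algebra with the alternating NIS $\beta(f,g)=\int fg$.

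Let us check that $L$ is simple. A non-zero ideal is stable under $\ad_{\xi_i}=\partial_i$, so it contains some $v=\sum c_l\xi_l$ with $c_i\neq0$. For distinct $i,j,k$ we have $\{\xi_j\xi_k,\{\xi_i\xi_j,v\}\}=c_i\xi_k$. So the ideal contains every $\xi_l$, and hence every monomial of degree between $1$ and $n-2$. Then it also contains $\{\xi_i\xi_j,\prod_{l\neq j}\xi_l\}=\prod_{l\neq i}\xi_l$.

Fix $0<m<n$. Declare $\xi_1,\dots,\xi_m$ odd and the other variables even. Then $L$ is graded, and $\beta$ has the parity of $m$. For $i\leq m<j$, the element $\xi_i\xi_j$ is odd, and
\[
\ad_{\xi_i\xi_j}^2=\xi_i\partial_i+\xi_j\partial_j .
\]
No non-zero combination of the $\xi_l\partial_l$ is inner, because $\{f,\xi_l\}=\partial_lf$ does not involve $\xi_l$. Thus $\dim T(L)\geq n-1$. For either parity of the form, the triples $(L,\beta,0)$ therefore give quasi-simple NIS-Lie superalgebras with center of dimension at least $n-1$.

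\subsection{Every simple Lie superalgebra is needed}\label{exT}
Let $\fb$ be simple, and let $\fg$ be any twist of the double extension $\fb^\vee\oplus\fb$ of $0$ with zero data. The center of $\fg$ lies in $\fb^\vee$, so $\fb^\vee$ is an ideal with quotient $\fb$. We have $[\fb,\fb^\vee]=\fb^\vee$, since the annihilator of the left-hand side is $\fz(\fb)=0$. If an ideal $M$ is not contained in $\fb^\vee$, then $M+\fb^\vee=\fg$. So $M\supset[M,\fb^\vee]=\fb^\vee$, and $M=\fg$.

Thus $\fb^\vee$ is the only maximal ideal, and it is not central. Hence $\fg$ is irreducible and not quasi-simple, and $\fb$ is the only simple or one-dimensional superalgebra by which $\fg$ is a double extension.

\subsection{Twists are needed when $B$ is even}

\begin{Proposition}\label{wild}
Let $\fa\neq0$ be a NIS-Lie superalgebra with an even form and $\fa_\ev=[\fa_\od,\fa_\od]$. Then $\fa$ is a quotient of a NIS-Lie superalgebra $\fg$ with an even form which is irreducible, is not quasi-simple, and is not a double extension by any non-zero Lie superalgebra.
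\end{Proposition}

\begin{proof}
Let $n:=\dim\fa_\od$, and let $\fk:=\mathfrak{sl}(n+1|n)$ with the NIS $\tr(xy)$. Its underlying Lie algebra $\mathfrak{sl}(2n+1)$ is simple. Let $V$ be an even space of dimension $n$. Regard $V\oplus V^*$ as an abelian Lie algebra whose NIS is the natural pairing, with $V$ and $V^*$ isotropic. Choose a semilinear map $\phi$ on $\fa_\od\oplus\fk_\od$ which sends a basis of $\fa_\od$ to a basis of $V$, and a basis of $\fk_\od$ onto a spanning set of $V^*$. It is injective on $\fa_\od$. Let
\[
\fg:=\bigl(\fa\oplus\fk\oplus(V\oplus V^*)\bigr)^\phi
\]
be the twist of the orthogonal sum. Then $\fk\oplus V\oplus V^*$ is a proper non-central ideal with quotient $\fa$. By Proposition \ref{prim}, $\fg$ is not quasi-simple.

It suffices to show that if $I$ and $I^\perp$ are both ideals, then one of them is zero. If $[I,\fk]\neq0$, then $\fk\subset I$. Otherwise $I$ is orthogonal to $[\fk,\fk]=\fk$. Interchanging $I$ and $I^\perp$ if necessary, we may assume that $\fk\subset I^\perp$. Taking squares, we get $V^*\subset I^\perp$, so $I\subset\fa\oplus V^*$. For $x\in I_\od$, the $V$-component $\phi(x)$ of $s(x)\in I$ must vanish, so $x=0$. As the form is even, it follows that $\fg_\od\subset I^\perp$. Hence $I^\perp$ contains $\fa_\od+[\fa_\od,\fa_\od]=\fa$ and, taking squares again, $V$. So $I^\perp=\fg$.
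\end{proof}

The hypothesis holds, for instance, for $\fa=\mathfrak{sl}(2|1)\otimes A$, where $A$ is any commutative Frobenius algebra.

\section{Solvable and nilpotent NIS-Lie superalgebras}\label{SSol}

\subsection{The solvable case}
Call a Lie superalgebra \emph{solvable} if its underlying Lie algebra is solvable. This property passes to twists and subquotients. By Lemma \ref{simple}, a simple Lie superalgebra is not solvable.

\begin{Proposition}
Let $(\fg,B)$ be a solvable NIS-Lie superalgebra. If $B$ is odd, then $\fg$ is obtained from $0$ by $D$-extensions alone. If $B$ is even, then $\fg$ is obtained from $0$ and one-dimensional algebras by orthogonal sums, $D$-extensions and twists.
\end{Proposition}

\begin{proof}
For even $B$, apply the Main Theorem: no simple or quasi-simple superalgebra can occur in the process.

Let $B$ be odd and $\fg\neq0$. By induction, it is enough to show that $\fg$ is a $D$-extension. If there is a non-zero $x\in\fz(\fg)_\ev$, apply Proposition \ref{conv} to the ideal $x^\perp$. Otherwise, take a maximal ideal $M$. It has codimension 1, so $M^\perp=\K x$ is central. Then $x$ is odd, $B(x,x)=0$, and $s(x)\in\fz(\fg)_\ev=0$. So Proposition \ref{conv} applies to $M$.
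\end{proof}

\subsection{A 3-step nilpotent example}
The last section of \cite{BeB} describes non-abelian irreducible 2-step nilpotent superalgebras with an even NIS as $D$-extensions. Already in the 3-step case, twists cannot be avoided.

Let $\fn$ be the Lie superalgebra of strictly upper triangular $4\times4$ matrices, where $E_{ij}$ has the parity of $j-i$. Let $\fa:=\fn^\vee\oplus\fn$ be the double extension of $0$ with zero data and even form. Its center is spanned by $E_{14}$ and the duals of $E_{12},E_{23},E_{34}$, so it is purely odd. Let $V$ be an even abelian NIS-Lie algebra of dimension $\dim\fa_\od=8$, and let the semilinear map $\phi$ send a basis of $\fa_\od$ to a basis of $V$. Then $\fg:=(\fa\oplus V)^\phi$ satisfies $[\fg,[\fg,[\fg,\fg]]]=0$.

A $D$-extension contains a non-zero central element which is either odd with zero square, or even and orthogonal to all squares. There is no such element in $\fg$, because $\phi$ is injective and its image spans $\fz(\fg)_\ev=V$. Write $\fg$ as an orthogonal sum of irreducible ideals. No summand contains such an element either, so none is a $D$-extension, and at least one of them has a non-zero bracket.

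\end{document}
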